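\documentclass[reqno,12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{oss}[lem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bi}{\mathbf i}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\IC}{\mathrm{IC}}

\begin{document}

\title[Quiver varieties and Weyl groups]{Quiver varieties and Weyl groups\\ at arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maffei constructed an action of the Weyl group on the quiver varieties $M_{m,\lambda}(d,v)$ for generic $(m,\lambda)$. We find the exact range of this action. If the generic variety is not empty, the isomorphism attached to $\sigma$ extends across the wall of a root $\beta$ inverted by $\sigma$ if and only if $|\la d-v,\beta\ra|\le1$. For every parameter we extend the action to an enlargement of the quiver variety, and we decide when it preserves the variety itself. The graph is arbitrary and the moment map need not be flat. As an application we prove Maffei's conjecture on the zero weight space.
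\end{abstract}

\maketitle

Nakajima \cite{Na1} found that quiver varieties whose data differ by an element of the Weyl group are isomorphic, and proved it analytically for graphs of finite type. Algebraic reflections of affine quiver varieties were given by Crawley-Boevey and Holland \cite{CBH} and by Lusztig \cite{Lu2}. For any graph without loops, Maffei \cite{Ma} constructed isomorphisms
$$\Phi_\sigma\colon M_{\zeta}(d,v)\longrightarrow M_{\sigma\zeta}(d,\sigma\cdot v),\qquad \Phi_\tau\Phi_\sigma=\Phi_{\tau\sigma},$$
under the hypothesis that the parameter $\zeta=(m,\lambda)$ is generic (see also \cite{Na3}). Less is known on the walls. Maffei's simple reflection $s_i$ exists as soon as $(m_i,\lambda_i)\neq0$. Zhou \cite{Zh} extended it to all parameters when $\la d-v,\alpha_i\ra=\pm1$ and the moment map is flat. The induced isomorphisms between affinizations of smooth quiver varieties are used in \cite{BL,Wu1}. Some restriction is unavoidable: in type $A_1$ with $d=2$ and $\zeta=0$, the reflection exchanges $v=0$, which gives a point, with $v=2$, which gives a quadric cone.

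Our main result (Theorem \ref{main}) replaces genericity by the optimal hypothesis. The isomorphism $\Phi_\sigma$ exists near $\zeta$, and depends algebraically on $\lambda$, provided that
$$|\la d-v,\beta\ra|\le 1\quad\text{for every root $\beta$ inverted by $\sigma$ and orthogonal to $\zeta$.}$$
This holds for every graph, with or without loops, and for the natural scheme structures. If the generic variety is not empty the condition is also necessary, because otherwise the two sides have different dimensions at parameters arbitrarily close to $\zeta$. For such $v$, the whole Weyl group acts at a given $\zeta$ if and only if $d-v$ is minuscule for the roots orthogonal to $\zeta$ (Theorem \ref{minuscule}). With no hypothesis on $d$, $v$ or $\zeta$, the Weyl group acts on ind-varieties containing the quiver varieties (Theorem \ref{virtual}), and an explicit criterion tells when it carries one quiver variety onto the other (Theorem \ref{criterion}).

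The first section fixes the notation. In the second we define simple reflections directly on projective rings, by reduction to a single vertex. In the third we prove the Coxeter relations. These do not follow from the generic case by continuity alone, since the families may have components lying over the walls. In the fourth section we reduce to the dominant case and prove that our conditions are necessary. The fifth section treats the remaining parameters. In the sixth we use a reflection on a wall to identify the Weyl group representation on cohomology, which proves the conjecture stated in \cite[\S4]{Ma}.

\section{Notations and definitions}

We work over $\C$ and stay close to the notation of \cite{Ma}.

\subsection{The graph and the Weyl group}
Let $(I,H)$ be a finite graph, with arrows $h\colon h_0\to h_1$, a fixed point free involution $h\mapsto\bar h$ reversing the arrows, and signs $\varepsilon(\bar h)=-\varepsilon(h)$. Loops are allowed. Let $a_{ij}$ be the number of arrows from $i$ to $j$. The lattice $Q=\bigoplus\Z\alpha_i$ carries the form $(\alpha_i,\alpha_j)=2\delta_{ij}-a_{ij}$. Put $P=\Hom(Q,\Z)$ and $Z=P\otimes\C$. We write $x_i=\la x,\alpha_i\ra$ for $x\in Z$, and $\bar u=(u,\cdot)\in P$ for $u\in Q$.

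The Weyl group $W$ is generated by the reflections $s_i$ at the vertices without loops. It is a Coxeter group, in which $s_is_j$ has order $2$, $3$ or $\infty$ according as $a_{ij}$ is $0$, $1$ or larger. Except in \S\ref{ss:crit}, \emph{root} means real root. Let $\Delta$ be the set of roots. For $\sigma\in W$ and $\zeta=(m,\lambda)\in P\times Z$ put
\begin{align*}
N(\sigma)&=\{\beta\in\Delta:\ \beta>0,\ \sigma\beta<0\},\\
\Delta_\zeta&=\{\beta\in\Delta:\ \la m,\beta\ra=\la\lambda,\beta\ra=0\}.
\end{align*}

Fix $d\in\N^I\subset P$. For $v\in Q$ we set
$$\nu=d-\bar v,\qquad s_i\cdot v=v+\nu_i\alpha_i,\qquad p(v)=\la d,v\ra-\tfrac12(v,v).$$
This defines an affine action of $W$ on $Q$, which preserves $p$ and sends $\nu$ to $\sigma\nu$. At a vertex without loops
\begin{equation}\label{eq:p}
p(v+l\alpha_i)=p(v)+l\nu_i-l^2 .
\end{equation}

\subsection{Quiver varieties}
Let $D_i,V_i$ be vector spaces of dimensions $d_i,v_i$. Let $S(v)$ be the space of collections of linear maps $B_h\colon V_{h_0}\to V_{h_1}$, $\gamma_i\colon D_i\to V_i$, $\delta_i\colon V_i\to D_i$, with its action of $G_v=\prod GL(V_i)$. Put $T_i=D_i\oplus\bigoplus_{h_1=i}V_{h_0}$ and
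$$a_i=(\delta_i,(B_{\bar h}))\colon V_i\to T_i,\qquad b_i=(\gamma_i,(\varepsilon(h)B_h))\colon T_i\to V_i .$$
The moment map $\mu$ has components $\mu_i=b_ia_i$. Let $\Lambda(v)\subset S(v)\times Z$ be the closed subscheme defined by $\mu_i=\lambda_i$ for all $i$.

A function $g$ has \emph{weight} $\chi$ if $g(xs)=\chi(x)g(s)$ for all $x$ in the group. For $m\in P$ let $\chi_m=\prod\det_{V_i}^{m_i}$ and
$$R_m(v)=\bigoplus_{k\ge1}\{g\in\C[\Lambda(v)]\text{ of weight }\chi_m^k\},\qquad \cM_m(v)=\operatorname{Proj}R_m(v).$$
We omit the degree zero part, on which $\operatorname{Proj}$ does not depend. The fibre of $\cM_m(v)\to Z$ over $\lambda$ is the quiver variety $M_\zeta(d,v)$, also written $M_\zeta(v)$. Until Section \ref{s:walls} we do not pass to reduced structures. If $v\not\ge0$ the rings are zero and the schemes are empty.

\subsection{Stable representations}\label{ss:stable}
Following \cite{CB1}, add a vertex $\infty$ joined to $i$ by $d_i$ edges. Points of $S(v)$ become representations of dimension $\tilde v=\alpha_\infty+v$, and $m,\lambda$ are extended so as to vanish on $\tilde v$. Put $\tilde p(\alpha)=1-\frac12(\alpha,\alpha)$, so that $\tilde p(\tilde v)=p(v)$. We use the following facts.

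\begin{itemize}
\item[(F1)] The closed points of $M_\zeta(v)$ are the isomorphism classes of direct sums of stable representations \cite{Ki}. The moment map is smooth at a stable point. The stable representations of dimension $\alpha$, if there are any, form a smooth variety of pure dimension $2\tilde p(\alpha)$.
\item[(F2)] The map $\mu$ is flat if and only if $\sum\tilde p(\eta_l)\le p(v)$ for every decomposition $\tilde v=\sum\eta_l$ into nonzero vectors $\eta_l\ge0$ \cite[Theorem 1.1]{CB1}.
\item[(F3)] For $m_-=(-1,\dots,-1)$, a point is semistable if and only if $\ker\delta$ contains no nonzero $B$-invariant graded subspace, and it is then stable \cite[\S3]{Na2}.
\end{itemize}

By taking traces, one sees that the dimension of any subrepresentation is orthogonal to $\lambda$. So for general $\lambda$ all representations are simple, hence stable for every $m$.

\begin{dfn}
The vector $v$ is \emph{effective} if $M_{0,\lambda}(v)\neq\varnothing$ for general $\lambda$.
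\end{dfn}

This is the case in which the generic varieties of \cite{Ma} are not empty. For a graph without loops it means that $d-v$ is a weight of the irreducible module $L(d)$ \cite[Theorem 10.2]{Na2}.

\begin{dfn}
A root $\beta$, positive or negative, is \emph{bad} for $(\zeta,v)$ if $\beta\in\Delta_\zeta$ and $\la\nu,\beta\ra\le-2$.
\end{dfn}

The word is borrowed from the bad nodes of Gaiotto and Witten \cite{GW}. Observe that $\beta$ is bad for $(\zeta,v)$ if and only if $\sigma\beta$ is bad for $(\sigma\zeta,\sigma\cdot v)$.

\section{Reflections of the projective ring}

\subsection{One vertex}
Let $T$ and $V$ have dimensions $t$ and $q$. Let $\Lambda_q$ be the scheme of triples $(a\colon V\to T,\ b\colon T\to V,\ z\in\C)$ with $ba=z$. For $k\in\Z$ let $A_q^k$ be the space of functions on $\Lambda_q$ of weight $\det_V^k$, and let $\bar A^k_q$ be its image in $A^k_q[z^{-1}]$. For $q<0$ both are zero.

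Put $X=ab$. By the first fundamental theorem for $SL(V)$, the ring $A^0_q$ is generated by $z$ and the entries of $X$. As a module over this ring, $A^k_q$ is generated by the products of $|k|$ minors of size $q$, taken from $b$ if $k>0$ and from $a$ if $k<0$. We also use that the entries of $ba$ generate a radical ideal of $\C[a,b]$; this is the simplest case of the reducedness of the variety of complexes \cite{DS}.

\begin{lem}\label{torsion}
If $k\neq0$ or $2q\le t+1$, then $A^k_q=\bar A^k_q$.
\end{lem}

\begin{proof}
By transposition we may assume $k\ge0$. Give $a,b$ degree $1$ and $z$ degree $2$. Let $g\in A^k_q$ be homogeneous and killed by a power of $z$. The open set $U\subset\Lambda_q$ where $b$ is onto is smooth over the $z$-line, so $g|_U=0$.

We claim that $g$ vanishes at every point with $z=0$. If $k>0$, the generators vanish outside $U$. If $k=0$, then $g$ is a polynomial in $X$ and $z$. At a point with $z=0$ we have $X^2=0$ and $\operatorname{rank}X\le\min(q,\lfloor t/2\rfloor)\le t-q$. So there is a subspace $K$ of dimension $t-q$ with $\im X\subset K\subset\ker X$. Factoring $X$ through $T/K$ gives a point of $U$ with the same $X$ and $z$. This proves the claim.

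The fibre $z=0$ is reduced, so $g=zg_1$, and by reductivity we may take $g_1$ homogeneous in $A^k_q$. Then $g_1$ is killed by a power of $z$, and we conclude by induction on the degree.
\end{proof}

Let now $q'=t-q$, and use primes for the objects attached to a space $V'$ of dimension $q'$.

\begin{lem}\label{duality}
There are isomorphisms $\phi\colon\bar A^{-k}_{q'}\to\bar A^k_q$ such that
$$\phi(z')=-z,\qquad\phi(X')=X-z,\qquad \phi(g)\circ x=(\det x)^{-k}\phi(g\circ x)$$
for $x\in GL(T)$. They are multiplicative for $k\ge0$ and for $k\le0$. Exchanging $V$ and $V'$ gives the inverse isomorphisms.
\end{lem}

\begin{proof}
Both sides are zero unless $0\le q\le t$. We treat $k\ge0$, and for $k<0$ we exchange $V$ and $V'$ and take the inverse. Let $\Gamma$ be the variety of all $(a,b,a',b',z)$ with
$$z\ne0,\qquad ba=z,\qquad b'a'=-z,\qquad a'b'=ab-z .$$
Here $ab/z$ and $-a'b'/z$ are complementary projections. Hence $\Gamma$ is a principal $GL(V')$-bundle over the open set $z\neq0$ of $\Lambda_q$, and a principal $GL(V)$-bundle over the open set $z'\ne0$ of $\Lambda_{q'}$. Moreover the sequence
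\begin{equation}\label{eq:exact}
0\longrightarrow V'\xrightarrow{\ a'\ }T\xrightarrow{\ b\ }V\longrightarrow0
\end{equation}
is exact on $\Gamma$.

Fix volume forms on the three spaces. There is an invertible function $\kappa$ on $\Gamma$ such that each maximal minor of $a'$ is $\kappa$ times the complementary signed minor of $b$. The weight of $\kappa$ is $\det_T\det_V^{-1}\det_{V'}^{-1}$. Therefore $g\mapsto\kappa^{-k}g$ is a bijection from $A^{-k}_{q'}[z^{-1}]$ to $A^k_q[z^{-1}]$. It satisfies the stated formulas and matches the generators of $\bar A^{-k}_{q'}$ with those of $\bar A^k_q$.
\end{proof}

\subsection{An arbitrary quiver}
Fix a vertex $i$ without loops.

\begin{prp}\label{simple}
Let $f=\lambda_i$ if $m_i=0$ and $\nu_i\le-2$, and $f=1$ otherwise. There is a surjection of graded algebras
$$\phi_i\colon R_{s_im}(s_i\cdot v)[f^{-1}]\longrightarrow R_m(v)[f^{-1}]$$
covering $s_i\colon Z\to Z$. Over the open subset of $Z$ where neither $\alpha_i$ nor $-\alpha_i$ is bad, it is bijective, and its inverse is the map $\phi_i$ attached to $(s_im,s_i\cdot v)$.
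\end{prp}

\begin{proof}
We may assume $v_j\ge0$ for $j\ne i$. Take $T=T_i$, $q=v_i$ and $z=\lambda_i$, so that $\nu_i=t-2q$ and $q'=(s_i\cdot v)_i$. Let $O$ be the polynomial ring in the maps not involving $V_i$ and in the $\lambda_j$ with $j\ne i$.

For $j\neq i$, the contribution of the vertex $i$ to $\mu_j$ is minus the sum of the $a_{ij}$ diagonal blocks of $X=a_ib_i$ which lie in $\operatorname{End}V_j$. So the entries of $\mu_j-\lambda_j$ belong to $A^0_q\otimes O$. By reductivity, the degree $k$ part of $R_m(v)$ is obtained from
\begin{equation}\label{eq:stages}
A^{km_i}_q\otimes O
\end{equation}
in two steps: divide by these entries, and take the part of weight $\prod_{j\ne i}\det_{V_j}^{km_j}$.

After inverting $f$, Lemmas \ref{torsion} and \ref{duality} give a surjection
$$A^{-km_i}_{q'}\longrightarrow\bar A^{-km_i}_{q'}\simeq\bar A^{km_i}_q=A^{km_i}_q .$$
Extend it to \eqref{eq:stages} by $\lambda'_j\mapsto\lambda_j+a_{ij}\lambda_i$, fixing the other variables of $O$. Since $X'\mapsto X-\lambda_i$, it sends $\mu'_j-\lambda_j'$ to $\mu_j-\lambda_j$. We have $\det_{T_i}=\prod_j\det_{V_j}^{a_{ij}}$ and $(s_im)_j=m_j+a_{ij}m_i$, so the weights correspond. This defines $\phi_i$, and the two steps preserve surjectivity. The last assertion follows from Lemma \ref{torsion} applied to $q'$.
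\end{proof}

We write $\Phi_{s_i}$ for the closed immersion defined by $\phi_i$. Let us describe it on points when $(m_i,\lambda_i)\ne0$. Suppose $m_i\ge0$; in the other case the two sides are exchanged. If $s$ is semistable then $b_i$ is onto. Choose $a_i'$ so that \eqref{eq:exact} is exact, define $b'_i$ by $a'_ib'_i=a_ib_i-\lambda_i$, and keep the other maps. This gives a point $s'$. Checking on generators we find a constant $c\ne0$ such that
\begin{equation}\label{eq:points}
\phi_i(g)(s)=c^k\,g(s')\qquad\text{for all $g$ of degree $k$.}
\end{equation}
So in this case $\Phi_{s_i}$ is the reflection of \cite{Lu2,Ma}. In particular it commutes with direct sums.

The next lemma is due to Maffei for $m=0$ and reduced structures; see \cite[\S5]{Ma} and \cite[Lemma 2.3]{CB2}.

\begin{lem}\label{add}
If $\alpha_i\in\Delta_\zeta$, extension by zero defines a closed immersion $\jmath_i\colon M_\zeta(v)\to M_\zeta(v+\alpha_i)$. It is an isomorphism if $\nu_i\le1$.
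\end{lem}

\begin{proof}
The ring $A^0_q/(z)$ is reduced, so it is the coordinate ring of the variety $\{X: X^2=0,\ \operatorname{rank}X\le q\}$. Hence $A^0_{q+1}/(z)\to A^0_q/(z)$ is onto, and it is bijective if $t\le2q+1$. Now apply \eqref{eq:stages}.
\end{proof}

\section{The action of the Weyl group}

\begin{teo}\label{main}
Let $\sigma\in W$, $m\in P$ and $v\in Q$. Let $U_\sigma\subset Z$ be the open set where no root of $N(\sigma)$ is bad.
\begin{enumerate}
\item There is a closed immersion
$$\Phi_\sigma\colon\cM_m(v)|_{U_\sigma}\longrightarrow\cM_{\sigma m}(\sigma\cdot v)|_{\sigma U_\sigma}$$
covering $\sigma$, which for generic parameters is the isomorphism of \cite{Ma}. Wherever $\Phi_\tau\circ\Phi_\sigma$ is defined, $\Phi_{\tau\sigma}$ is defined and equal to it.
\item The map $\Phi_\sigma$ is an isomorphism over the open set of those $\lambda$ for which
\begin{equation}\label{eq:star}
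|\la\nu,\beta\ra|\le1\quad\text{for all }\beta\in N(\sigma)\cap\Delta_{(m,\lambda)} .
\end{equation}
\item If $v$ is effective and \eqref{eq:star} fails at $\lambda$, then every neighbourhood of $\lambda$ contains a point $\lambda'$ with
$$\dim M_{m,\lambda'}(v)\ne\dim M_{\sigma m,\sigma\lambda'}(\sigma\cdot v).$$
So near $\lambda$ there is no isomorphism of the two families covering $\sigma$.
\end{enumerate}
\end{teo}

We prove (1) and (2) here, and (3) in the next section.

\subsection{Generators}
To a word $\bi=(i_1,\dots,i_l)$ attach the element $s_{i_l}\cdots s_{i_1}$ and the roots $\beta_a=s_{i_1}\cdots s_{i_{a-1}}\alpha_{i_a}$. If $\bi$ is a reduced word for $\sigma$, these roots form $N(\sigma)$. Let $f_\bi$ be the product of the linear forms $\la\lambda,\beta_a\ra$ for which $\la m,\beta_a\ra=0$ and $\la\nu,\beta_a\ra\le-2$. Thus $f_\bi\neq0$ exactly where no $\beta_a$ is bad.

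After inverting $f_\bi$ we can compose the maps of Proposition \ref{simple}. We obtain a surjection $\phi_\bi$ onto $R_m(v)[f_\bi^{-1}]$, and a closed immersion $\Phi_\bi$. They are isomorphisms where none of the roots $\pm\beta_a$ is bad. It remains to see that $\Phi_\bi$ does not depend on the word.

\subsection{Preliminaries}
The following flatness statement is in \cite[\S6]{Ma} for finite type, and in general it can be deduced from Su's work \cite{Su}; compare \cite[\S2]{Wu1}. We give a short proof, based on an identity of Kac \cite{Ka}.

\begin{lem}\label{flat}
Suppose that $v\ge0$, that $\nu$ is dominant, and that every connected component of the support of $v$ meets the support of $d$. Then $\mu$ is flat, and so $R_m(v)$ is flat over $\C[Z]$ for every $m$.
\end{lem}

\begin{proof}
Let $0\ne u\in Q$ with $0\le u\le v$, and put $x_i=u_i/v_i$ on the support of $v$. Expanding, we find
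$$-(\tilde v-u,u)=\sum_i\nu_iv_ix_i(1-x_i)+\sum_id_iv_ix_i^2+\tfrac12\sum_{i,j}a_{ij}v_iv_j(x_i-x_j)^2 .$$
All terms are nonnegative. If they all vanished, $x$ would be constant on each component and zero somewhere on it, so $u=0$. Hence $(\tilde v-u,u)<0$.

Now let $\tilde v=\eta_0+\dots+\eta_l$ be as in (F2), with $l\ge1$ and with $\eta_0$ containing $\infty$. Taking $u=\tilde v-\eta_0$ we find $a\geq1$ with $(\eta_0,\eta_a)\le-1$. Then
$$\tilde p(\eta_0+\eta_a)=\tilde p(\eta_0)+\tilde p(\eta_a)-1-(\eta_0,\eta_a)\ge\tilde p(\eta_0)+\tilde p(\eta_a).$$
Merging these two terms and using induction on $l$ gives the inequality of (F2). So $\mu$ is flat, and so is its base change $\Lambda(v)\to Z$. Finally $R_m(v)$ is a sum of direct summands of $\C[\Lambda(v)]$.
\end{proof}

\begin{lem}\label{ranktwo}
Let the graph be of type $A_1\times A_1$ or $A_2$, and let $\bi$ be a reduced word for the longest element. Then $R_m(v)[f_\bi^{-1}]$ has no $\C[Z]$-torsion, for every $m$ and $v$.
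\end{lem}

\begin{proof}
Where $f_\bi\ne0$ no positive root is bad. Choose $w$ of minimal length with $w\nu$ dominant. Then $\la\nu,\beta\ra<0$ for $\beta\in N(w)$, so $-\beta$ is not bad either. Hence a reduced word for $w$ identifies our ring with a localization of $R_{wm}(w\cdot v)$.

This last ring is zero if $w\cdot v\not\ge0$. Otherwise Lemma \ref{flat} applies. Indeed, if $u$ is the restriction of $w\cdot v$ to a component of its support which misses the support of $d$, then $(u,u)=-\la w\nu,u\ra\le0$, and this is impossible in finite type.
\end{proof}

\subsection{Relations}

\begin{lem}\label{braid}
Let $i\ne j$ be vertices without loops and with $a_{ij}\le1$. Let $\bi,\bi'$ be the two reduced words for the longest element of the group generated by $s_i,s_j$. Then $\Phi_\bi=\Phi_{\bi'}$.
\end{lem}

\begin{proof}
We have $f_\bi=f_{\bi'}$. It is enough to prove
\begin{equation}\label{eq:cross}
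\phi_\bi(g)\,\phi_{\bi'}(g')=\phi_{\bi'}(g)\,\phi_\bi(g')\qquad\text{for all $g,g'$ of the same degree.}
\end{equation}
Indeed \eqref{eq:cross} says that the two morphisms agree where $\phi_\bi(g)\phi_{\bi'}(g)\ne0$, and these open sets cover the source.

\emph{First step: $I=\{i,j\}$.} By Lemma \ref{ranktwo} it suffices to check \eqref{eq:cross} over general $\lambda$. There $\Lambda(v)$ is smooth, so we may check it on points. By \eqref{eq:points} we must show that the two sequences of reflections carry a point to the same orbit. All orbits are closed, so they are separated by invariants.

The invariants are generated by the traces of closed paths and the entries of the maps $\delta\circ(\text{path})\circ\gamma$ \cite[Theorem 1.3]{Lu1}. If $a_{ij}=1$ and $h\colon j\to i$, the equations express $B_hB_{\bar h}$ and $B_{\bar h}B_h$ through $\lambda$, $\gamma_i\delta_i$ and $\gamma_j\delta_j$. So an orbit is determined by $\lambda$ and the four maps
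$$\delta_i\gamma_i,\qquad\delta_j\gamma_j,\qquad\delta_iB_h\gamma_j,\qquad\delta_jB_{\bar h}\gamma_i .$$
The reflection at $i$ subtracts $\lambda_i$ from the first map and fixes the others, and similarly for $j$. Therefore both words subtract $\lambda_i+\lambda_j$ from the first two maps and fix the last two. If $a_{ij}=0$ only the first two maps occur, and both words subtract $\lambda_i$ and $\lambda_j$ from them.

\emph{Second step: the general case.} Regard the spaces $V_l$ with $l\ne i,j$ which occur in $T_i$ and $T_j$ as part of the framing. We obtain a quiver with two vertices and with the same $T_i,T_j,\nu_i,\nu_j$. As in \eqref{eq:stages}, $R_m(v)$ is obtained from the ring of this quiver by adjoining the remaining variables, dividing by the remaining equations and taking a weight space. The maps $\phi_i,\phi_j$ are induced by those of the small quiver, and $\bi,\bi'$ act in the same way on the adjoined variables. Since \eqref{eq:cross} is bilinear in $g$ and $g'$, it follows from the first step.
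\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (1) and (2)]
By the theorem of Tits \cite[Theorem 3.3.1]{BB}, any word can be transformed into any reduced word for the same element by braid moves and by deletions of two equal adjacent letters. A braid move permutes the roots $\beta_a$, and it preserves $\Phi_\bi$ by Lemma \ref{braid}. A deletion removes two opposite roots. It can only enlarge the domain of $\Phi_\bi$, and on the original domain it preserves $\Phi_\bi$ by Proposition \ref{simple}.

So we may define $\Phi_\sigma$ by any reduced word, and every $\Phi_\bi$ is a restriction of the corresponding $\Phi_\sigma$. This gives (1). Condition \eqref{eq:star} says that no root of $\pm N(\sigma)$ is bad, which gives (2).
\end{proof}

\section{Reduction to the dominant case}

In this section $v$ is effective. Let $\cM^\circ_m(v)\subset\cM_m(v)$ be the closed subscheme defined by the $\C[Z]$-torsion of $R_m(v)$. It is the closure of the part lying over general $\lambda$. For $m=0$ the following statement is a counterpart of the results on affinizations in \cite[\S2]{BL} and \cite[\S2]{Wu1}.

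\begin{prp}\label{closure}
The scheme $\cM^\circ_m(v)$ is flat over $Z$, and all its fibres are nonempty of dimension $2p(v)$. It equals $\cM_m(v)$ if $\nu$ is dominant. For all $m$ and $\sigma$, the generic isomorphism $\Phi_\sigma$ extends to an isomorphism $\cM^\circ_m(v)\simeq\cM^\circ_{\sigma m}(\sigma\cdot v)$ over the whole of $Z$.
\end{prp}

\begin{proof}
Suppose first that $\nu$ is dominant. If the restriction $u$ of $v$ to a component of its support missed the support of $d$, taking traces would give $\la\lambda,u\ra=0$ on $\Lambda(v)$, against effectivity. So Lemma \ref{flat} applies.

Each homogeneous part of $R_m(v)$ is a flat $\C[Z]$-module, and it is graded by the scaling action with degrees bounded below. Hence it is free. Infinitely many of these parts are nonzero, since the general fibre is not empty. So no fibre is empty. By flatness and (F1) all fibres have dimension $2p(v)$.

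In general, all elements of $W\cdot v$ are effective by Theorem \ref{main}(2), and in particular nonnegative. An element $v^+$ of minimal height has dominant weight, so no positive root is ever bad for it. If $v=w\cdot v^+$, then $\Phi_w\colon\cM_{w^{-1}m}(v^+)\to\cM_m(v)$ is a closed immersion over all of $Z$. Its source is flat and it is generically an isomorphism, so its image is $\cM_m^\circ(v)$. The required extension of $\Phi_\sigma$ is $\Phi_{\sigma w}\Phi_w^{-1}$.
\end{proof}

\begin{lem}\label{string}
If $\nu_i<0$, then $v-\alpha_i$ is effective.
\end{lem}

\begin{proof}
The vertex $i$ has no loops. By Proposition \ref{closure} there is an $m_-$-semistable point with $\lambda=0$. At this point $a_i$ is injective and $b_ia_i=0$, so $\operatorname{rank}b_i\le\dim T_i-v_i<v_i$. Replace $V_i$ by a hyperplane containing $\im b_i$. By (F3) we get a stable point of dimension $v-\alpha_i$. The moment map is smooth there, so its image contains a neighbourhood of $0$.
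\end{proof}

\begin{prp}\label{dimension}
For every $\zeta$ we have $\dim M_\zeta(v)\ge2p(v)$. Equality holds if and only if no positive root is bad for $(\zeta,v)$.
\end{prp}

\begin{proof}
We use induction on the height of $v$. If $\nu$ is dominant, this is Proposition \ref{closure}. Otherwise choose $i$ with $\nu_i<0$.

If $\alpha_i$ is not bad, then $M_\zeta(v)\simeq M_{s_i\zeta}(s_i\cdot v)$. The root $\alpha_i$ is bad on neither side, and $s_i$ permutes the other positive roots. So the statement follows by induction.

If $\alpha_i$ is bad, then $M_\zeta(v)\simeq M_\zeta(v-\alpha_i)$ by Lemma \ref{add}. By Lemma \ref{string} and \eqref{eq:p}, the dimension is at least $2p(v-\alpha_i)=2p(v)-2\nu_i-2>2p(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $\beta\in N(\sigma)\cap\Delta_{(m,\lambda)}$ satisfy $|\la\nu,\beta\ra|\ge2$. The points $\lambda'$ with $\Delta_{(m,\lambda')}=\{\pm\beta\}$ are dense in the hyperplane $\beta^\perp$. At such a point exactly one root is bad, and $\sigma$ changes its sign. By Proposition \ref{dimension}, exactly one of the two varieties has dimension $2p(v)$.
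\end{proof}

\begin{teo}\label{minuscule}
Let $v$ be effective and let $\zeta$ be any parameter. The following are equivalent:
\begin{enumerate}
\item $|\la\nu,\beta\ra|\le1$ for all $\beta\in\Delta_\zeta$;
\item every $\Phi_\sigma$ is defined at $\zeta$ and gives $M_\zeta(v)\simeq M_{\sigma\zeta}(\sigma\cdot v)$;
\item the varieties $M_{\sigma\zeta}(\sigma\cdot v)$, $\sigma\in W$, all have the same dimension.
\end{enumerate}
\end{teo}

\begin{proof}
Theorem \ref{main} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. If (1) fails, there is a bad root $\beta$. By Proposition \ref{dimension}, the dimension exceeds $2p(v)$ when $\sigma\beta>0$, and it equals $2p(v)$ when $\sigma\nu$ is dominant.
\end{proof}

\section{The action on the walls}\label{s:walls}

From now on quiver varieties carry their reduced structure. In this section $d$, $v$ and $\zeta$ are arbitrary. The idea of letting $W$ act on a space which contains many quiver varieties goes back to Lusztig \cite{Lu2}, in finite type and for $m=0$.

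\subsection{Virtual representations}
Call $w\in W$ \emph{admissible} at $\zeta$ if $N(w)\cap\Delta_\zeta=\varnothing$. Equivalently, $w$ carries the positive roots of $\Delta_\zeta$ onto those of $\Delta_{w\zeta}$. So admissible elements can be composed and inverted. For such $w$, the map $\Phi_w$ is an isomorphism for all $d$ and $v$, and it commutes with direct sums. Put
$$\Pi_\zeta=\{w^{-1}\alpha_i:\ w\text{ admissible at }\zeta,\ \alpha_i\in\Delta_{w\zeta}\}.$$
Then $w\Pi_\zeta=\Pi_{w\zeta}$ for admissible $w$.

Let $\beta=w^{-1}\alpha_i\in\Pi_\zeta$. The variety $M_\zeta(0,\beta)\simeq M_{w\zeta}(0,\alpha_i)$ consists of a single representation $E_\beta$, which is stable because $\Phi_w$ respects direct sums. The map $x\mapsto x\oplus E_\beta$ is conjugate by $\Phi_w$ to $\jmath_i$, so it is a closed immersion $M_\zeta(v)\to M_\zeta(v+\beta)$.

Let $F_\zeta$ be the free abelian group with basis $[\beta]$, $\beta\in\Pi_\zeta$. For $n=\sum n_\beta[\beta]$ put $|n|=\sum n_\beta\beta\in Q$. Define the ind-variety
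$$\widehat M_\zeta(v)=\varinjlim_{n\ge0}M_\zeta(v+|n|).$$
Its points are the formal sums of stable representations, of total dimension $\tilde v$, in which only the $E_\beta$ may have negative multiplicity. The points without negative multiplicities form the closed subvariety $M_\zeta(v)$. If $\Delta_\zeta=\varnothing$, then $\widehat M_\zeta(v)=M_\zeta(v)$.

For $n\in F_\zeta$, adding $\sum n_\beta E_\beta$ is an isomorphism $\mathsf t_n\colon\widehat M_\zeta(v)\to\widehat M_\zeta(v+|n|)$. For admissible $w$, the map $\Phi_w$ passes to the limit and $\Phi_w\mathsf t_n=\mathsf t_{wn}\Phi_w$. We set
$$\widehat\Phi_{s_i}=\Phi_{s_i}\ \text{ if }\alpha_i\notin\Delta_\zeta,\qquad\widehat\Phi_{s_i}=\mathsf t_{\nu_i[\alpha_i]}\ \text{ if }\alpha_i\in\Delta_\zeta .$$

\begin{teo}\label{virtual}
These maps satisfy the Coxeter relations. So for all $d,v,\zeta$ and $\sigma$ they define isomorphisms
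$$\widehat\Phi_\sigma\colon\widehat M_\zeta(v)\longrightarrow\widehat M_{\sigma\zeta}(\sigma\cdot v),\qquad\widehat\Phi_\tau\widehat\Phi_\sigma=\widehat\Phi_{\tau\sigma}.$$
The map $\widehat\Phi_\sigma$ extends $\Phi_\sigma$ whenever the latter is defined.
\end{teo}

\begin{proof}
The relation $s_i^2=1$ is clear. Let $a_{ij}\le1$, and let $w_0$ be the longest element of the group generated by $s_i,s_j$. Then $\Delta_\zeta$ contains none, all, or exactly one of the positive roots of this group.

In the first case the braid relation follows from Theorem \ref{main}. In the second case both sides are translations by elements of $\Z[\alpha_i]\oplus\Z[\alpha_j]$ with image $w_0\cdot v-v$ in $Q$, so they agree.

In the third case, the relation says that a loop of four or six reflections acts trivially, and we may change the base point of this loop. So we may assume that the root is $\alpha_i$. Then $w=w_0s_i$ is admissible and $w\alpha_i$ is simple. The two sides of the relation are $\Phi_w\mathsf t_{\nu_i[\alpha_i]}$ and $\mathsf t_{\nu_i[w\alpha_i]}\Phi_w$, which are equal.

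Finally, if $\alpha_i\in\Delta_\zeta$ and $\nu_i\ge-1$, then $\Phi_{s_i}$ and $\jmath_i^{\nu_i}$ are both induced by $X'\mapsto X$. This gives the last assertion.
\end{proof}

\subsection{The criterion}\label{ss:crit}
Let $\Sigma_\zeta$ be the set of positive roots $\alpha$ of the enlarged graph, real or imaginary, which are orthogonal to $\zeta$ and satisfy $\tilde p(\alpha)>\sum\tilde p(\eta_l)$ for every decomposition $\alpha=\sum\eta_l$ into two or more positive roots orthogonal to $\zeta$. For $m=0$, Crawley-Boevey proved the following.
\begin{itemize}
\item[(F4)] A simple representation of dimension $\alpha$ exists if and only if $\alpha\in\Sigma_\zeta$. In that case the affine quotient is irreducible of dimension $2\tilde p(\alpha)$ \cite{CB1}.
\item[(F5)] Any sum of elements of $\Sigma_\zeta$ has a \emph{canonical decomposition} into elements of $\Sigma_\zeta$, of which all other such decompositions are refinements \cite[Theorem 1.1]{CB2}.
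\end{itemize}

Put $\lambda_e=\lambda+em$ for $e\in\C$. Given $\alpha$, for all but finitely many $e$ a vector $0\le\eta\le\alpha$ is orthogonal to $\lambda_e$ if and only if it is orthogonal to $\zeta$. Call such $e$ \emph{general}. Applying (F5) to $\lambda_e$ shows that (F5) holds for every $\zeta$. The next lemma was proved by Bellamy and Schedler \cite[Theorem 1.3]{BS} for real $\lambda$.

\begin{lem}\label{sigma}
For every $\zeta$, a stable representation of dimension $\alpha$ exists if and only if $\alpha\in\Sigma_\zeta$.
\end{lem}

\begin{proof}
For general $e$, every representation of dimension $\alpha$ with parameter $\lambda_e$ is $m$-semistable, and it is stable if and only if it is simple. A stable representation at $\lambda$ deforms to a stable one at $\lambda_e$ for general $e$, by (F1). So $\alpha\in\Sigma_\zeta$ by (F4).

Conversely let $\alpha\in\Sigma_\zeta$. By Kac's theorem \cite{Ka}, the oriented quiver has an indecomposable representation $x$ of dimension $\alpha$. By \cite[Theorem 3.3]{CB1}, $x$ extends to a point of $\mu^{-1}(\xi)$ for every $\xi$ orthogonal to $\alpha$. So there are $y_0,y_1$ with $\mu(x,y_0+ey_1)=\lambda_e$ for all $e$.

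This gives a section of the family of affine quotients over the line $\{\lambda_e\}$. The family of quotients for $\chi_m$ is projective over it and has the same general fibres, so the section lifts. By (F4) these general fibres are irreducible of dimension $2\tilde p(\alpha)$. So the section lies on the only component which dominates the line, and the fibre at $e=0$ has dimension at least $2\tilde p(\alpha)$.

By the first part and (F1), the points of this fibre which are not stable form a set of dimension at most $\max\sum2\tilde p(\eta_l)$. Here the maximum is over the proper decompositions of $\alpha$ in $\Sigma_\zeta$, so it is less than $2\tilde p(\alpha)$. Hence there is a stable point.
\end{proof}

If $M_\zeta(v)\ne\varnothing$, let $r_\zeta(v)\in F_\zeta$ be the element whose coefficient at $\beta$ is the number of times $\beta$ occurs in the canonical decomposition of $\tilde v$.

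Choose a word $(i_1,\dots,i_l)$ for $\sigma$, with roots $\beta_a$. Let $w_a$ be obtained from $s_{i_a}\cdots s_{i_1}$ by deleting the factors $s_{i_b}$ with $\beta_b\in\Delta_\zeta$. Put
$$n=\sum_{a:\ \beta_a\in\Delta_\zeta}\la\nu,\beta_a\ra\,[w_a^{-1}\alpha_{i_a}]\in F_\zeta .$$

\begin{teo}\label{criterion}
Suppose $M_\zeta(v)\ne\varnothing$. The isomorphism $\widehat\Phi_\sigma$ maps $M_\zeta(v)$ into $M_{\sigma\zeta}(\sigma\cdot v)$ if and only if $r_\zeta(v)+n\ge0$. It restricts to an isomorphism between these varieties if and only if, in addition,
$$r_\zeta(v+|n|)=r_\zeta(v)+n .$$
\end{teo}

\begin{proof}
Each $w_a$ is admissible at $\zeta$. Moving all translations to the right we get $\widehat\Phi_\sigma=\Phi_{w_l}\mathsf t_n$, and $\Phi_{w_l}$ maps $M_\zeta(v+|n|)$ isomorphically onto $M_{\sigma\zeta}(\sigma\cdot v)$. So we have to compare $\mathsf t_nM_\zeta(v)$ with $M_\zeta(v+|n|)$.

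By Lemma \ref{sigma}, the dimensions of the stable summands of a point of $M_\zeta(v)$ form a decomposition of $\tilde v$ in $\Sigma_\zeta$, and every such decomposition occurs. A term $\beta\in\Pi_\zeta$ cannot be refined further, since $\tilde p(\beta)=0$. So by (F5), the coefficient of $r_\zeta(v)$ at $\beta$ is the least multiplicity of $E_\beta$ in a point of $M_\zeta(v)$. This proves the first assertion.

In the same way, $M_\zeta(v+|n|)\subset\mathsf t_nM_\zeta(v)$ if and only if $r_\zeta(v+|n|)\ge n$. If the two varieties coincide, comparing least multiplicities gives the displayed equality. Conversely the equality implies both inclusions, because $r_\zeta\ge0$.
\end{proof}

\begin{oss}
A single fibre can behave better than the family. In type $A_2$ take $d=(2,2)$, $v=(4,2)$, $\sigma=s_2$ and $\zeta=0$. Here $\nu_2=2$, so \eqref{eq:star} fails. Nevertheless $\Phi_{s_2}$ is an isomorphism at $\zeta=0$, since Lemma \ref{add} identifies both sides with $M_0(d,(2,2))$.

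Theorem \ref{criterion} concerns the map $\widehat\Phi_\sigma$, and we do not classify other isomorphisms between two single fibres. These exist: in type $A_1\times A_1$ with $d=(2,2)$ and $\zeta=0$, the conjugate vectors $(0,2)$ and $(2,0)$ give two quadric cones which $\widehat\Phi_{s_1s_2}$ does not identify. In Theorems \ref{main}(3) and \ref{minuscule} the obstruction is the dimension, so there every isomorphism is excluded.
\end{oss}

\section{A representation of the Weyl group}

In this section the graph has no loops, and cohomology has complex coefficients. Put $\cM(v)=\cM_{m_-}(v)$ and $M(v)=M_{m_-,0}(v)$. The map $\cM(v)\to Z$ is smooth and equivariant for the scaling action, and $\cM(v)$ is projective over the cone $\cM_0(v)$. So it is a topologically trivial bundle \cite[\S4.2]{Sl}. For general $\lambda$ we may therefore identify
$$H^*(M(v))=H^*(\cM(v))=H^*(M_{0,\lambda}(v)).$$
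The isomorphisms $\Phi_\sigma$ then define an action $\rho$ of the stabilizer of $v$ on this ring. It is the action considered in \cite[\S4]{Ma} and \cite{Na3}; its relation with the symplectic Springer action of \cite{MN} is studied in \cite{Wu2}.

On the other hand, Nakajima \cite[Theorems 9.4 and 10.2]{Na2} made $\bigoplus_vH^*(M(v))$ an integrable module over the Kac--Moody algebra, in which $H^*(M(v))$ has weight $d-v$. The generators $e_i,f_i$ act, up to sign, by the Hecke correspondences. These are of middle dimension and consist of pairs formed by a representation and a subrepresentation with quotient $E_{\alpha_i}$. The submodule $\bigoplus_vH^{2p(v)}(M(v))$ is $L(d)$. (We pass from homology to cohomology by letting $e_i,f_i$ act as the transposes of $f_i,e_i$.)

\begin{teo}\label{weightzero}
If $\nu_i=0$, then $\rho(s_i)=\exp(e_i)\exp(-f_i)\exp(e_i)$ on $H^*(M(v))$. In particular, if $\bar v=d$ and $\lambda$ is general, the top cohomology $H^{2p(v)}(M_{0,\lambda}(v))$ is isomorphic, as a representation of $W$, to the zero weight space of $L(d)$.
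\end{teo}

The last assertion is Maffei's conjecture. Related comparisons for derived categories appear in \cite{CKL,BL}. The stratification used below is that of \cite{Na2,Na4}, and the use of a small map follows Lusztig's approach to Springer theory, as in \cite{Lu2,MN}.

\begin{proof}
Let $m'$ be obtained from $m_-$ by setting the $i$-th coordinate to zero. Put $\cY=\cM_{m'}(v)$, and let $Y$ be its fibre over $0$. A point is $m_-$-semistable if and only if it is $m'$-semistable and $a_i$ is injective. So the projective map $\pi\colon\cM(v)\to\cY$ is an isomorphism where $\lambda_i\ne0$. By Theorem \ref{main}, $\Phi_{s_i}$ is an involution of the whole of $\cY$. It is the identity on $Y$, since there it is given by $X'\mapsto X$.

\emph{First step: the strata.} By Lemma \ref{add}, each $M_{m',0}(v+l\alpha_i)$ with $l\in\Z$ is a closed subvariety of $Y$. This gives projective maps $\pi_l\colon M(v+l\alpha_i)\to Y$.

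The only stable representation for $m'$ which does not involve $\infty$ is $E_{\alpha_i}$. So a point of $Y$ has the form $y\oplus E_{\alpha_i}^{\oplus j}$ with $y$ stable. For fixed $j$ these points form a stratum $Y_j$, which is empty or smooth of dimension $2p(v)-2j^2$ by (F1) and \eqref{eq:p}.

For $y$ the map $a_i$ is injective and $b_i$ is onto. So on $Y_j$ the endomorphism $X$ of $T_i$ has rank $v_i-j$, while $\dim T_i=2v_i$. A point of the fibre of $\pi_l$ is the choice of a subspace $V_i$ of dimension $v_i+l$ with $\im X\subset V_i\subset\ker X$. Hence over $Y_j$ the map $\pi_l$ is a bundle of Grassmannians $Gr(j+l,2j)$, of dimension $j^2-l^2$.

Since $\dim M(v+l\alpha_i)=2p(v)-2l^2$, the map $\pi_l$ is semismall and every stratum with $j\ge|l|$ is relevant. The decomposition theorem \cite[\S8.9]{CG} gives
$$K_l:=R\pi_{l*}\C[2p(v)-2l^2]=\bigoplus_{j\ge|l|}\IC(Y_j).$$
Let $H_j\subset H^*(M(v))$ be the contribution of $\IC(Y_j)$ for $l=0$. We show that both operators act on $H_j$ by $(-1)^j$.

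\emph{Second step: the Lie algebra.} The Hecke correspondences at $i$ lie in the fibre products over $Y$ and have middle dimension. So they act through morphisms of perverse sheaves $K_l\to K_{l\pm1}$ \cite[\S8.6]{CG}, and these preserve the index $j$. For fixed $j$ we obtain a finite dimensional $\mathfrak{sl}_2$-module in which the weights $-2j,-2j+2,\dots,2j$ all have multiplicity $\dim H_j$. It is therefore a multiple of the simple module of dimension $2j+1$. On its zero weight space $H_j$, the operator $\exp(e_i)\exp(-f_i)\exp(e_i)$ is $(-1)^j$.

\emph{Third step: the reflection.} The description of the first step holds for every $\lambda$ with $\lambda_i=0$. So for $j\geq1$, the locus in $\cY$ where the fibre of $\pi$ has dimension $j^2$ has codimension at least $2j^2+1$. Thus $\pi$ is small, and $R\pi_*\C$ is a shift of $\IC(\cY)$.

It follows that $\Phi_{s_i}$ lifts canonically to $R\pi_*\C$. Restricting to general fibres shows that the lift induces $\rho(s_i)$ on $H^*(\cM(v))$. Restricting to $Y$, where $\Phi_{s_i}$ is the identity, we get an automorphism of $K_0$. It acts by a scalar on each simple summand, since these summands are pairwise nonisomorphic.

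Let $x\in Y_j$. The scalar on the summand of $\IC(Y_j)$ through $x$ can be read on the line $H^{2j^2}(\pi^{-1}(x))$, which is the stalk of this summand. The restriction map $H^*(\cM(v))\to H^*(\pi^{-1}(x))$ is equivariant. Let $c$ be the first Chern class of the tautological bundle $V_i$. By \eqref{eq:exact}, the ring automorphism $\rho(s_i)$ sends $c$ to $c_1(T_i)-c$. On $\pi^{-1}(x)=Gr(j,2j)$ the bundle $T_i$ is trivial and $c^{j^2}\ne0$. So the scalar is $(-1)^{j^2}=(-1)^j$.
\end{proof}

\end{document}
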